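\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par\smallskip}
\numberwithin{equation}{section}

\title[Non dispersive solutions of gKdV: arbitrary speeds and large data]{Non dispersive solutions of the generalized KdV equations: arbitrary speeds and large data}
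\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite energy solutions of the generalized Korteweg--de Vries equations which leave no mass behind a line $x=\rho t$. For KdV and mKdV, we show that they are reflectionless, with no assumption of closeness to solitons, decay or genericity. For every power $p\ge3$, we treat those which stay close in $L^\infty$ to a decoupled sum of solitons, with arbitrary signs and possibly equal speeds. They converge in $H^1$ to a sum of solitons, and for $p\neq5$ we determine the possible signs and trajectories. For the quartic equation they are always multi-solitons with distinct speeds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem and known results}

Let $p\ge2$ be an integer. We are concerned with real solutions of
\begin{equation}\tag{gKdV}
\partial_tu+\partial_x(\partial_x^2u+u^p)=0,\qquad x\in\RR .
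\end{equation}
The equation is locally well posed in $H^1(\RR)$ \cite{KPV}, and its flow preserves
\[
M(u)=\int u^2,\qquad E(u)=\int\Big(\frac12u_x^2-\frac{u^{p+1}}{p+1}\Big).
\]
For $c>0$, let $Q_c$ be the positive even $H^1$ solution of $Q_c''+Q_c^p=cQ_c$, and set $\Lambda Q_c=\partial_cQ_c$. The solitons are the solutions $\sigma Q_c(x-ct-x_0)$. Here and below, a \emph{sign} $\sigma$ is $\pm1$ if $p$ is odd, and $1$ if $p$ is even. The number $\int Q_c\Lambda Q_c$ is positive for $p<5$, zero for $p=5$ and negative for $p>5$.

\begin{definition}
A solution $u\in\mathcal C([0,\infty),H^1)$ is a \emph{multi-soliton} if, for some signs $\sigma_j$, speeds $0<c_1<\dots<c_N$ and $x_j\in\RR$,
\begin{equation}\label{multi}
\Big\|u(t)-\sum_{j=1}^N\sigma_jQ_{c_j}(\cdot-c_jt-x_j)\Big\|_{H^1}\to0\qquad\text{as }t\to+\infty .
\end{equation}
It is \emph{non dispersive} with speed $\rho>0$ if
\begin{equation}\label{ND}
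\lim_{A\to+\infty}\ \sup_{t\ge0}\int_{x<\rho t-A}u^2(t,x)\,dx=0 .
\end{equation}
\end{definition}

Multi-solitons made of positive solitons were constructed and classified in \cite{M05,CMM,Co}. They are smooth, and \eqref{multi} holds for them at an exponential rate in every $H^s$; their spatial decay is studied in \cite{CF}. Martel and Merle \cite{MM00,MM08} proved that a solution which is close to one soliton, and $L^2$-compact up to translations, is a soliton. Friederich extended this Liouville property as follows.

\begin{theorem}[{Friederich \cite{F}}]\label{thF}
Let $0<c_1<\dots<c_N$ and $\rho>0$. There is $\alpha>0$ such that a solution satisfying \eqref{ND} is a multi-soliton as soon as there are $\mathcal C^1$ functions $x_j$ with, for all $t\ge0$,
\[
\Big\|u(t)-\sum_jQ_{c_j}(\cdot-x_j(t))\Big\|_{H^1}\le\alpha,\qquad x_{j+1}(t)-x_j(t)\ge|\ln\alpha| .
\]
\end{theorem}

For $p=2,3$, closeness is replaced in \cite{F} by the assumption that $u(0)$ is smooth and rapidly decaying, and generic if $p=3$. This makes the inverse scattering asymptotics available (see \cite{ES}). We shall use the following result of the same paper, which builds on Laurent and Martel \cite{LM}.

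\begin{proposition}[{\cite[Proposition 2.1]{F}}]\label{propF}
Let $u\in\mathcal C([0,\infty),H^1)$ be a solution, bounded in $H^1$, which satisfies \eqref{ND}. Then $u$ is smooth, and there are $\gamma>0$ and constants $C_l$ such that $|\partial_x^lu(t,x)|\le C_le^{\gamma(x-\rho t)}$ for all $l\ge0$, $t\ge0$ and $x<\rho t$.
\end{proposition}

The conclusion of Theorem \ref{thF} may fail when two speeds coincide. Solutions made of solitons at a logarithmic distance were found by Wadati and Ohkuma \cite{WO} for $p=3$, by Nguyen \cite{N} for other powers $p\ne5$, and by Lan and Yuan \cite{LY} for $p=5$. In the converse direction, Jendrej \cite{J} determined the sign and the distance for any solution which converges to two \emph{unstable} solitons of equal speed. The stable case and the case of more than two solitons are left open there.

\subsection{Main results}

Fix $N\ge1$, signs $\sigma_j$, and speeds $c^0_1,\dots,c^0_N>0$, which need not be distinct. Our hypothesis is that for each $t\ge0$ there are $y_1,\dots,y_N\in\RR$ such that
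\begin{equation}\label{H}
\Big\|u(t)-\sum_{j=1}^N\sigma_jQ_{c_j^0}(\cdot-y_j)\Big\|_{L^\infty}\le\alpha,\qquad y_{j+1}-y_j\ge|\ln\alpha| .
\end{equation}
The remainder is thus allowed to have arbitrarily large mass and energy.

\begin{theorem}[Liouville property near an arbitrary sum of solitons]\label{th1}
Let $p\ge3$ and $\rho>0$. There is $\alpha>0$ with the following property. If $u\in\mathcal C([0,\infty),H^1)$ solves (gKdV) and satisfies \eqref{H}, then there are $\mathcal C^1$ functions $c_j(t)$, $x_j(t)$ such that
\[
\epsilon(t)=u(t)-\sum_j\sigma_jQ_{c_j(t)}(\cdot-x_j(t)),\qquad d_j=x_{j+1}-x_j
\]
behave as follows when $t\to+\infty$.
\begin{enumerate}
\item We have $d_j\to+\infty$ and $\|\epsilon(t)\|_{H^1(x>\rho t)}\to0$. If $p\ne5$, then $c_j(t)\to c_j^+$, where $0<c_1^+\le\dots\le c_N^+$.
\item Assume moreover that
\begin{equation}\label{NDweak}
\liminf_{t\to+\infty}\int_{x<\rho t}u^2(t,x)\,dx=0 .
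\end{equation}
Then $\|\epsilon(t)\|_{H^1(\RR)}\to0$. If also $\liminf d_j(t)/t>0$ for all $j$, then $u$ is a multi-soliton and \eqref{multi} holds at an exponential rate.
\end{enumerate}
\end{theorem}

\begin{remark}
When the $c^0_j$ are distinct and $\alpha$ is small, the condition on $d_j/t$ is automatic. So Theorem \ref{th1} contains Theorem \ref{thF} for $p\ge3$, with non dispersion required only along one sequence of times. Since equal speeds are allowed, a covering argument gives one $\alpha$ for all $(c_j^0)$ in a compact subset of $(0,\infty)^N$.
\end{remark}

The next theorem describes the remaining case. Write $Q_\omega(x)\sim A_\omega e^{-\sqrt\omega x}$ as $x\to+\infty$, and, for $p\neq5$, set $\lambda_\omega=2\omega^{3/2}A_\omega^2/|\int Q_\omega\Lambda Q_\omega|$.

\begin{theorem}[Equal speeds]\label{th2}
In the setting of Theorem \ref{th1}, assume \eqref{NDweak} and $p\ne5$. Suppose that exactly $n\ge1$ solitons have the limit speed $\omega$, and renumber them $1,\dots,n$ from left to right. Then their signs alternate if $p<5$, and are all equal if $p>5$. Moreover, for some $x_k^+\in\RR$,
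\[
x_k(t)=\omega t+\frac{2k-n-1}{\sqrt\omega}\ln t+x_k^++o(1),\qquad
d_k(t)=\frac1{\sqrt\omega}\ln\frac{\lambda_\omega t^2}{k(n-k)}+o(1).
\]
In particular, if $p=4$, then $u$ is always a multi-soliton.
\end{theorem}

A solution converging in $H^1$ to a decoupled sum of solitons satisfies \eqref{H} and \eqref{NDweak} from some time on. For integer powers, Theorem \ref{th2} therefore settles the two cases left open in \cite{J}. When $n=2$, the constant agrees with the one found there.

For $p<5$, the size of $\alpha$ must depend on $\rho$, because of small solitons. For $p\ge5$, one can go down to $\rho=0$.

\begin{theorem}[Scattering of the remainder]\label{th3}
Let $p\ge5$. There is $\alpha>0$ such that, if \eqref{H} holds with the $H^1$ norm, then $\|\epsilon(t)-e^{-t\partial_x^3}u_+\|_{L^2}\to0$ for some $u_+\in L^2$, and $\int_{x<0}u^2(t)\to\|u_+\|_{L^2}^2$. Consequently, the conclusions of Theorem \ref{th1}(2) and Theorem \ref{th2} hold with $\rho=0$ in \eqref{NDweak}.
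\end{theorem}

In the integrable cases we remove the closeness assumption altogether. Set
\begin{equation}\label{defV}
V=-\frac u3\quad(p=2),\qquad V=-\frac{u^2}2+\frac{i}{\sqrt2}u_x\quad(p=3).
\end{equation}

\begin{theorem}[Large data]\label{th4}
Let $p\in\{2,3\}$ and let $u\ne0$ be any $H^1$ solution satisfying \eqref{ND}. Then, for each $t\ge0$, $u(t)$ and all its derivatives decay exponentially in space, and $V(t)$ is reflectionless. More precisely, there are $k_1,\dots,k_n$ in the upper half-plane, possibly repeated, such that for $k\in\RR\setminus\{0\}$ the solution of $-\phi''+V(t)\phi=k^2\phi$ equivalent to $e^{-ikx}$ at $-\infty$ is equivalent to $\prod_j\frac{k-k_j}{k+k_j}\,e^{-ikx}$ at $+\infty$. The speeds
\[
v_j=4(\im k_j)^2-12(\re k_j)^2
\]
are all at least $\rho$. In particular, an $H^1$ solution $u\neq0$ of KdV is non dispersive if and only if it is a multi-soliton.
\end{theorem}

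\begin{remark}
For $p=3$, if $(\psi_1,\psi_2)$ solves the Zakharov--Shabat system with potential $u/\sqrt2$, then $\psi_1-i\psi_2$ solves the above Schr\"odinger equation. So $u$ is one of the classical reflectionless solutions of mKdV, built from finitely many solitons, breathers and their multiple-pole versions. The last ones do occur, by \cite{WO}; they are not covered by the genericity assumption of \cite{F}.
\end{remark}

\subsection{Comments}

One would like to drop \eqref{H} for every $p$. We achieve this for $p=2,3$ only: for $p\ge4$, the large data problem remains open. We also do not determine the trajectories for $p=5$ when the solitons separate sublinearly. They obey a different law, as \cite{LY} shows.

Our proof of Theorem \ref{th1} does not use the known asymptotic stability theorems. It rests on an integrated local decay estimate which controls the interaction of neighbouring solitons as well. The main observation concerns the flux of $E+\frac\omega2M$ through the gap between two solitons of nearly equal speed $c$. Up to a correction, it is the sum of a radiation term and an interaction term. These have the same sign if one takes $\omega<c$ for equal signs, and $\omega>c$ for opposite signs.

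Several ingredients come from earlier work. The virial identity for the dual linearized equation is due to Martel \cite{M06} and Martel and Merle \cite{MM08}, and we regularize it as Kowalczyk, Martel and Mu\~noz do in \cite{KMM}. Monotonicity formulas for the remainder, and integrated decay for $p\le4$ with distinct speeds, appear in \cite{MM08b}. Two nearly equal quartic solitons are analysed in \cite{MM11}. Momenta with a quadratic correction are used in \cite{J}, and the analogue of Theorem \ref{th2} for kinks is due to Jendrej and Lawrie \cite{JL}. For scattering around one soliton when $p=4$, see Tao \cite{T}. In the proof of Theorem \ref{th4}, the use of one-sided decay is reminiscent of \cite{Z}, and the description of reflectionless potentials by polynomial eigenfunctions is classical.

Section \ref{sec2} establishes the local decay estimate. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Section \ref{sec3}, and Theorem \ref{th4} in Section \ref{sec4}. A linear estimate is postponed to the Appendix.

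\section{Local decay near a sum of solitons}\label{sec2}

Let $p\ge3$ and assume \eqref{H}. Then $u$ is bounded, hence bounded in $H^1$ by the conservation laws. We may decrease $\rho$ so that $\rho\le\frac12\min c_j^0$. Set $f(u)=u^p$, $F(u)=u^{p+1}/(p+1)$, $S_\omega=E+\frac\omega2M$, and
\[
\kappa=\tfrac12\min_j\sqrt{c_j^0},\qquad\theta=\frac{\sqrt\rho}{16}\le\frac\kappa8,\qquad W(x)=\frac1{\cosh\theta x},\qquad\Psi(x)=\frac{1+\tanh\theta x}2 .
\]
Thus $\Psi'=\frac\theta2W^2$, $|\Psi''|\le2\theta\Psi'$ and $|\Psi'''|\le4\theta^2\Psi'$. We write $\|e\|_W^2=\int(e_x^2+e^2)W^2$.

We shall choose a large $B$, and then a small $\alpha$. The constants $C,\nu>0$, and those implicit in $\lesssim$, $\simeq$ and $O$, do not depend on $B$ or $\alpha$. In this section, $o(1)$ tends to $0$ with $\alpha$, uniformly in time, for fixed $B$. We compute as if $u$ were smooth. The identities extend, in integrated form, to $H^1$ solutions, which depend continuously on their data in $\mathcal C_tH^1$ and in the local smoothing norm $\|u_{xx}\|_{L^\infty_xL^2_t}$ on bounded time intervals \cite{KPV}.

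\step{Step 1: Modulation and interactions}

Let $Z_c=Q_c$ if $p\ne5$ and $Z_c=Q_c^3$ if $p=5$, so that $\int Z_c\Lambda Q_c\ne0$. The implicit function theorem provides locally unique $\mathcal C^1$ functions $c_j,x_j$ such that, with $R_j=\sigma_jQ_{c_j}(\cdot-x_j)$, $R=\sum R_j$ and $\epsilon=u-R$,
\begin{equation}\label{orth}
\int\epsilon\,\partial_xR_j=\int\epsilon\,Z_{c_j}(\cdot-x_j)=0,\qquad|c_j-c_j^0|+|x_j-y_j|+\|\epsilon\|_{L^\infty}\lesssim\alpha .
\end{equation}
This is the usual argument (see \cite{MMT}). Closeness in $L^\infty$ is enough, since $u$ is only paired with integrable functions. Put
\begin{gather*}
g_0=F(R+\epsilon)-F(R)-f(R)\epsilon,\qquad g_1=f(R+\epsilon)-f(R),\qquad g_2=g_1-f'(R)\epsilon,\\
\Xi_j=\partial_tR_j+c_j\partial_xR_j=\dot c_j\partial_cR_j-(\dot x_j-c_j)\partial_xR_j,\qquad\cI=f(R)-\sum_jf(R_j).
\end{gather*}
Then
\begin{equation}\label{eqeps}
\epsilon_t=-\partial_x(\epsilon_{xx}+g_1)+\cE,\qquad\cE=-\sum_j\Xi_j-\partial_x\cI .
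\end{equation}
Let $\bar R=\sum_je^{-\kappa|x-x_j|}$. Differentiating \eqref{orth} in time gives
\begin{equation}\label{mod}
\sum_j\big(|\dot c_j|+|\dot x_j-c_j|\big)\lesssim\int\bar R|\epsilon|+\|\cI\|_{L^\infty}.
\end{equation}
In particular $\dot x_j=c_j^0+o(1)$. As the gaps $d_j$ stay positive, $c_1^0\le\dots\le c_N^0$. Let $I=\{i:c_i^0=c_{i+1}^0\}$, and define
\[
\eta_i=e^{-\sqrt{c_i}\,d_i},\quad\eta=\sum_{i\in I}\eta_i,\quad\tau_0=\sum_{i\notin I}e^{-\kappa d_i/2},\quad\tau_1=\sum_{i\in I}e^{-\frac9{10}\sqrt{c_i^0}\,d_i},\quad\tau=\tau_0+\tau_1 .
\]
Then $\tau=o(1)$, $\tau_1\lesssim\eta^{7/8}$, and $\tau_0$ decays exponentially in time. For $j\ne l$, the decay of $Q_c$ gives
\begin{equation}\label{inter}
\|R_jR_l\|_{L^1\cap L^\infty}\lesssim
\begin{cases}\tau&\text{if }\{j,l\}=\{i,i+1\},\ i\in I,\\ \tau^2&\text{otherwise},\end{cases}
\end{equation}
and likewise for derivatives in $x$ and $c$. Since $p\ge3$, it follows that
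\begin{equation}\label{interI}
|\cI|+|\partial_x\cI|+|\partial_x^2\cI|+|(f'(R)-f'(R_j))\partial_xR_j|\lesssim\tau\bar R .
\end{equation}
It also follows that a product of $p+1$ solitons (or of their derivatives), not all with the same index, has integral $O(\tau^2)$, unless it is of the type $R_j^pR_l$ with $|j-l|=1$.

The force across the $i$-th gap is $P_i=\int R_i\,\partial_x(R_{i+1}^p)=-\int R_{i+1}^p\,\partial_xR_i$, with $P_0=P_N=0$. As $-Q_c'(y)\simeq e^{-\sqrt cy}$ for $y\ge1$, we have
\begin{equation}\label{force}
\sigma_i\sigma_{i+1}P_i\simeq\eta_i\quad(i\in I),\qquad P_i=O(\tau^2)\quad(i\notin I).
\end{equation}

We measure $\epsilon$ near the solitons and in $2N$ windows, centred at $a_{2j-1}=x_j-B$ and $a_{2j}=x_j+B$:
\[
D=\sum_j\|\epsilon(\cdot+x_j)\|_W^2,\qquad G[a]=\int(\epsilon_{xx}^2+\epsilon_x^2+\epsilon^2)W^2(x-a),\qquad G=\sum_{l=1}^{2N}G[a_l].
\]
The right-hand side of \eqref{mod} is $O(D^{1/2}+\tau)$. We denote by $\Err$ any quantity bounded by
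\[
(Ce^{-\theta B}+o(1))D+C\tau D^{1/2}+C\tau^2 .
\]
Our aim in this section is the following estimate.

\begin{proposition}\label{decay}
For $B$ large and $\alpha$ small, $\int_0^\infty(D+G+\eta+\tau^2)\,dt<\infty$.
\end{proposition}

\step{Step 2: The flux of the action}

Fix $\omega>0$; constants may depend on it. Set
\[
h_\omega=\tfrac12\epsilon_x^2+\tfrac\omega2\epsilon^2-g_0,\qquad
\Gamma_j=(\omega-c_j)\int\big(\epsilon\,\Xi_j+g_2\,\partial_xR_j\big)-\dot c_j\int R_j\epsilon .
\]
Note that $|\Gamma_j|\lesssim D+\tau^2$, and that
\begin{equation}\label{hlow}
h_\omega\ge\tfrac12\epsilon_x^2+\tfrac\omega4\epsilon^2-C\bar R\epsilon^2 .
\end{equation}

\begin{lemma}\label{flux}
Let $\psi=\Psi(x-a(t))$, with $\rho/2\le\dot a\le C$. There is a quantity $\Phi[a]\simeq G[a]$ such that
\begin{equation}\label{flux1}
\frac d{dt}\int\psi h_\omega=-\Phi[a]+O(D+\tau^2).
\end{equation}
If $a=a_l$ and $i=\lfloor l/2\rfloor$, then more precisely
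\begin{equation}\label{flux2}
\frac d{dt}\int\psi h_\omega=-\Phi[a_l]-\sum_{j>i}\Gamma_j+\Err .
\end{equation}
Both formulas hold for $\psi=1$, with $\Phi=0$ and $i=0$.
\end{lemma}

\begin{proof}
Let $w=\epsilon_{xx}+g_1$. We use \eqref{eqeps}, together with $\partial_tg_0=g_1\epsilon_t+g_2R_t$ and $\partial_xg_0=g_1\epsilon_x+g_2R_x$. Integration by parts yields
\begin{align*}
\frac d{dt}\int\psi h_\omega={}&\int\psi'\Big(\epsilon_xw_x-\tfrac12w^2+\omega\big(\epsilon w-\tfrac12\epsilon_x^2-g_0\big)-\dot ah_\omega\Big)\\
&+\int\psi\Big(\epsilon_x\cE_x+(\omega\epsilon-g_1)\cE-g_2(R_t+\omega R_x)\Big).
\end{align*}
In the first integral, the terms without $g_0,g_1$ add up to
\[
-\frac12\int\psi'\big(3\epsilon_{xx}^2+(3\omega+\dot a)\epsilon_x^2+\omega\dot a\epsilon^2\big)+\frac12\int\psi'''(\epsilon_x^2+\omega\epsilon^2)\simeq-G[a],
\]
because $4\theta^2\le\dot a/2$. After integrating $\psi'\epsilon_x\partial_xg_1$ by parts, the other terms are bounded by
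\[
C\int\psi'(\bar R+\alpha)|\epsilon|\big(|\epsilon|+|\epsilon_x|+|\epsilon_{xx}|\big).
\]
By Young's inequality, the first integral is $-\Phi[a]+O(\int\psi'\bar R^2\epsilon^2)$ with $\Phi[a]\simeq G[a]$. This error is $O(D)$, and it is $O(e^{-2\theta B}D)$ if $a=a_l$.

In the second integral, write $R_t+\omega R_x=\sum_j(\Xi_j+(\omega-c_j)\partial_xR_j)$ and $g_1=f'(R)\epsilon+g_2$. The terms $g_2\Xi_j$ cancel. By \eqref{interI}, we are left with
\[
-\sum_j\int\psi\Big(\epsilon_x\partial_x\Xi_j+(\omega-f'(R))\epsilon\,\Xi_j+(\omega-c_j)g_2\,\partial_xR_j\Big)+O(\tau D^{1/2}).
\]
This gives \eqref{flux1}. If $a=a_l$, then $|\psi-\mathbf 1_{j>i}|\le e^{-2\theta B}e^{2\theta|x-x_j|}$. Up to $\Err$, we may therefore replace $\psi$ by $\mathbf 1_{j>i}$, and $f'(R)$ by $f'(R_j)$, in the $j$-th term. Finally $(-\partial_x^2+c_j-f'(R_j))\Xi_j=-\dot c_jR_j$, and \eqref{flux2} follows.
\end{proof}

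For $0\le i\le N$, let $R_{>i}=\sum_{j>i}R_j$ and
\[
\cP_i=S_\omega(R_{>i})+\sum_{j>i}(\omega-c_j)\int R_j\epsilon ,\qquad\text{so that }\cP_N=0 .
\]

\begin{lemma}\label{solpart}
For $0\le i<N$,
\[
\dot\cP_i=\sum_{j>i}\Gamma_j+(\omega-c_{i+1})P_i+O(\tau D^{1/2}+\tau^2).
\]
\end{lemma}

\begin{proof}
Let $\cI_{>i}=f(R_{>i})-\sum_{j>i}f(R_j)$. The gradient of $S_\omega$ at $R_{>i}$ is $T=\sum_{j>i}(\omega-c_j)R_j-\cI_{>i}$, and
\[
\partial_tR_{>i}=\sum_{l>i}\Xi_l+\partial_x\big(T-\omega R_{>i}+\cI_{>i}\big).
\]
Since $\int T\partial_xT=\int T\partial_xR_{>i}=0$, we get
\[
\frac d{dt}S_\omega(R_{>i})=\sum_{j>i}(\omega-c_j)\int R_j\Big(\sum_{l>i}\Xi_l+\partial_x\cI_{>i}\Big)+O(\tau D^{1/2}+\tau^2).
\]
Next, \eqref{eqeps}, \eqref{interI} and $(-\partial_x^2+c_j-f'(R_j))\partial_xR_j=0$ give
\begin{equation}\label{muj}
\frac d{dt}\int R_j\epsilon=\int\big(\epsilon\,\Xi_j+g_2\,\partial_xR_j\big)-\sum_l\int R_j\Xi_l+\int\cI\,\partial_xR_j+O(\tau D^{1/2}).
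\end{equation}
Add these identities. The terms $\int R_j\Xi_l$ cancel for $l>i$, and are $O(\tau D^{1/2}+\tau^2)$ for $l\le i$. Besides the $\Gamma_j$, there remains
\[
\sum_{j>i}(\omega-c_j)\int(\cI-\cI_{>i})\,\partial_xR_j .
\]
Each monomial of $\cI-\cI_{>i}$ involves at least two indices, one of which is at most $i$. So the only contribution which may fail to be $O(\tau^2)$ comes from $j=i+1$ and the monomial $pR_iR_{i+1}^{p-1}$. It equals $(\omega-c_{i+1})P_i$.
\end{proof}

\step{Step 3: A virial estimate}

The following linear statement is proved in the Appendix.

\begin{proposition}\label{linear}
Let $c\ge64\theta^2$, $Q=Q_c$ and $L=-\partial_y^2+c-pQ^{p-1}$. There is a symmetric operator $\cK$, bounded on $L^2$ and on $H^2$, such that $\cK Q'=\cK\Lambda Q=0$ and
\begin{gather}
\|W(\cdot-a)\cK e\|_{L^2}\lesssim\|W(\cdot-a)e\|_{L^2}\quad\text{uniformly in }a\in\RR,\label{K1}\\
\langle\cK e,\partial_yLe\rangle\le-\|e\|_W^2+C\langle e,Q'\rangle^2+C\langle e,Z_c\rangle^2\quad\text{for }e\in H^2.\label{K2}
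\end{gather}
\end{proposition}

Let $\cK_j,L_j$ be these operators for $c=c_j^0$. Let $\zeta$ be equal to $1$ on $[-B,B]$ and supported in $[-B-1,B+1]$, with derivatives bounded independently of $B$. Define
\[
e_j(t,y)=\zeta(y)\,\epsilon(t,y+x_j(t)),\qquad\cJ=\frac12\sum_j\langle\cK_je_j,e_j\rangle .
\]

\begin{lemma}\label{virial}
We have $|\cJ|\lesssim\|\epsilon\|_{L^2}^2$ and $\dot\cJ\le-D+CG+\Err$.
\end{lemma}

\begin{proof}
The first bound is clear. Evaluating functions at $y+x_j$, we deduce from \eqref{eqeps} that
\[
\partial_te_j=\partial_yL_je_j+[\zeta,\partial_yL_j]\epsilon+\zeta\partial_y\big((\dot x_j-c_j^0)\epsilon+f'(Q_{c_j^0})\epsilon-g_1\big)+\zeta\cE .
\]
We pair the four terms with $\cK_je_j$.

For the first term we use \eqref{K2}. By \eqref{orth}, the two squared scalar products are $\Err$. Also $\|\epsilon(\cdot+x_j)\|_W^2\le\|e_j\|_W^2+CG$.

The second term involves two derivatives of $\epsilon$ at most, and is supported in $B\le|y|\le B+1$. By \eqref{K1} with $a=\pm B$, it contributes $O(G)$.

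The third term is bounded by $o(1)\zeta(|\epsilon|+|\epsilon_y|)$, so it contributes $o(1)D$.

In the last term, $\cK_j$ annihilates the combination $\dot c_j\Lambda Q_{c_j^0}-(\dot x_j-c_j)Q_{c_j^0}'$. After removing its multiple by $-\sigma_j$ from $\zeta\cE$, we are left with a function $r$ such that
\[
\|r/W\|_{L^2}\le(Ce^{-\theta B}+o(1))(D^{1/2}+\tau)+C\tau .
\]
By \eqref{K1} with $a=0$, it contributes $\Err$.
\end{proof}

\step{Step 4: Proof of Proposition \ref{decay}}

For $0\le i\le N$, choose
\[
\omega_i=\tfrac12c_i^0\ \text{ if }i\in I,\ \sigma_i=\sigma_{i+1};\qquad\omega_i=2c_i^0\ \text{ if }i\in I,\ \sigma_i\neq\sigma_{i+1};\qquad\omega_i=1\ \text{ if }i\notin I .
\]
By \eqref{force}, $(\omega_i-c_{i+1})P_i\le-\nu\eta_i$ for $i\in I$. Write $\psi_l=\Psi(x-a_l)$. Let $\mathcal H$ be the sum, over $1\le l\le2N$, of the quantities $\cP_i+\int\psi_lh_\omega$ with $i=\lfloor l/2\rfloor$ and $\omega=\omega_i$. The $\Gamma_j$ cancel between \eqref{flux2} and Lemma \ref{solpart}, so
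\[
\dot{\mathcal H}\le-\nu(G+\eta)+\Err .
\]
Fix $\delta>0$ small, then $B$ large, then $\alpha$ small. By Lemma \ref{virial},
\[
\frac d{dt}(\mathcal H+\delta\cJ)\le-\frac\delta2D-\frac\nu2G-\nu\eta+C\tau^2 .
\]
Now $\tau^2\le o(1)\eta+2\tau_0^2$, the function $\tau_0^2$ is integrable, and $\mathcal H+\delta\cJ$ is bounded. The proposition follows by integration.\qed

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}\label{sec3}

We keep the notation of Section \ref{sec2}. Steps 1 to 3 prove Theorem \ref{th1}, Step 4 proves Theorem \ref{th2}, and Step 5 proves Theorem \ref{th3}.

\step{Step 1: Convergence on the right}

The gaps are Lipschitz in time and $\tau^2$ is integrable, so $d_j\to+\infty$ for all $j$. The function $\epsilon(t,\cdot+x_j(t))$ is bounded in $H^1$ and Lipschitz in $H^{-2}$, hence uniformly continuous in $L^2$. Since $D$ is integrable, $\int\epsilon^2W^2(x-x_j)\to0$. Therefore $\int\bar R\epsilon^2\to0$ and, by \eqref{mod}, $\dot x_j-c_j\to0$.

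Given $t_0>T$, integrate \eqref{flux1} on $[T,t_0]$, with $\omega=1$ and $a(t)=\rho(t+t_0)/2$:
\[
\int\Psi(x-\rho t_0)h_1(t_0)\le\int\Psi(x-a(T))h_1(T)+C\int_T^\infty(D+\tau^2).
\]
Let $t_0\to\infty$, and then $T\to\infty$. By \eqref{hlow}, we obtain $\|\epsilon(t)\|_{H^1(x>\rho t)}\to0$.

If $p\ne5$, then $\int R_j\epsilon=0$, so $\cP_i=S_\omega(R_{>i})$. Subtracting Lemma \ref{solpart} for two values of $\omega$ gives
\begin{equation}\label{mass}
\frac12\frac d{dt}M(R_{>i})=P_i+O(D+\tau^2).
\end{equation}
The right-hand side is integrable. Hence each $M(Q_{c_j(t)})$ converges, and so does $c_j(t)$. The limits are ordered because the gaps are positive. This proves part (1).

\step{Step 2: Convergence on the whole line}

Applying \eqref{flux1} with $\psi=1$ and $\omega=1,2$, we get
\begin{equation}\label{global}
\Big|\frac d{dt}\int\epsilon^2\Big|+\Big|\frac d{dt}\int h_1\Big|\lesssim D+\tau^2 .
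\end{equation}
So $\|\epsilon(t)\|_{L^2}$ has a limit. Assume \eqref{NDweak}. Since $\dot x_1\ge\frac32\rho$, Step 1 shows that this limit is $0$. Then \eqref{ND} holds with speed $\frac54\rho$, and Proposition \ref{propF} gives $\|u(t)\|_{H^1(x<\rho t)}\to0$. With Step 1, we conclude that $\|\epsilon(t)\|_{H^1}\to0$.

\step{Step 3: Rate of convergence}

Let $Y(t)=\int_t^\infty D$. Let $\Theta(t)=\int_t^\infty\tau^2$ if $p\neq5$, and $\Theta(t)=\int_t^\infty\tau$ if $p=5$.

\begin{lemma}\label{rate}
If $B$ is large, $\alpha$ is small and $\|\epsilon(t)\|_{H^1}\to0$, then
\[
Y\lesssim-\dot Y+\Theta,\qquad\|\epsilon\|_{H^1}^2\lesssim Y+\Theta .
\]
\end{lemma}

\begin{proof}
The second bound follows by integrating \eqref{global} from $+\infty$. For the first, put $\psi_0=1$, $\psi_{2N+1}=0$, $\omega'_{2j-1}=c_j^0$ and $\omega'_{2j}=1$, and consider
\[
H=\sum_{l=0}^{2N}A^{-l}\int(\psi_l-\psi_{l+1})h_{\omega'_l}.
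\]
By \eqref{flux2}, the derivative of the $l$-th integral is at least $\nu G[a_{l+1}]-CG[a_l]+\Err$, minus $\Gamma_j$ when $l=2j-1$. Here $G[a_0]=G[a_{2N+1}]=0$. For $\omega=c_j^0$, we have $\Gamma_j=\Err-\dot c_j\mu_j$, where $\mu_j=\int R_j\epsilon$. We fix $A\ge2C/\nu$, and then $\delta$ small. By Lemma \ref{virial} and \eqref{hlow},
\[
\frac d{dt}(H-\delta\cJ)\ge\frac\delta2D-C\tau^2+\sum_jA^{1-2j}\dot c_j\mu_j,\qquad H-\delta\cJ\ge-CD ,
\]
provided that $B$ is large and $\alpha$ small. We integrate on $[t,\infty)$, where $H-\delta\cJ$ tends to $0$. If $p\ne5$, then $\mu_j=0$ and we obtain $Y\lesssim D+\Theta$, as desired.

If $p=5$, then $\int R_j\Xi_j=0$, so \eqref{muj} gives $|\dot\mu_j|\lesssim D+\tau$. Thus
\[
\Big|\int_t^\infty\dot c_j\mu_j\Big|=\Big|\int_t^\infty\big(c_j(s)-c_j(t)\big)\dot\mu_j(s)\,ds\Big|\lesssim\alpha(Y+\Theta),
\]
and the same conclusion holds.
\end{proof}

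If all the gaps grow linearly, then $\Theta$ decays exponentially. By Gronwall's lemma, so do $Y$ and $\|\epsilon\|_{H^1}$. By \eqref{mod}, $c_j(t)$ converges exponentially fast to some $c_j^+$, and so does $x_j(t)-c_j^+t$ to a constant. The $c_j^+$ are distinct since the gaps grow linearly. Theorem \ref{th1} is proved.

\step{Step 4: Solitons with the same limit speed}

Let $p\ne5$. For large times, \eqref{H} holds with the speeds $c_j^+$ and with any $\alpha$. The modulation parameters do not depend on the reference speeds, so we may assume $c_j^0=c_j^+$. By Step 3, we may also assume $I\neq\emptyset$. In this step $t$ is large, and constants may depend on $u$. Set
\[
v=\sum_j|c_j-c_j^+|,\qquad\Pi(t)=\int_t^\infty\eta,\qquad\eta^*(t)=\max_{s\ge t}\eta(s).
\]

\begin{claim}\label{sizes}
We have $\eta\simeq t^{-2}$, $v\lesssim t^{-1}$, $\Theta\lesssim t^{-5/2}$ and $|\dot x_j-c_j|\lesssim t^{-5/4}$.
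\end{claim}

\begin{proof}
For $i\in I$ we have $\dot d_i\to0$, hence $\dot\tau_1/\tau_1\to0$. It follows that $\tau\simeq\tau_1$ and $\tau^2\lesssim\Theta$. It also follows that, for each $\varepsilon>0$, $\Theta(s)\lesssim e^{\varepsilon(t-s)}\Theta(t)$ for large $s\le t$. Lemma \ref{rate} and Gronwall's lemma then give $Y+\|\epsilon\|_{H^1}^2\lesssim\Theta$. By \eqref{mod}, $|\dot x_j-c_j|\lesssim\Theta^{1/2}$.

Integrating \eqref{mass} for $i=j-1$ and $i=j$, we find
\begin{equation}\label{momentum}
\tfrac12\big(M(Q_{c_j})-M(Q_{c_j^+})\big)=\int_t^\infty(P_j-P_{j-1})+O(\Theta+\tau).
\end{equation}
Summing in $j$ and using \eqref{force}, we get $\Pi\lesssim v+\Theta^{1/2}$.

Let $i<j\le i'$ be the indices with a given limit speed $\omega$. Then $i,i'\notin I$, so by Lemma \ref{solpart} the derivative of $\cP_i-\cP_{i'}$ is $O(D+\tau^2)$. Hence
\[
\cP_i-\cP_{i'}=(i'-i)S_\omega(Q_\omega)+O(\Theta).
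\]
On the other hand, expanding $S_\omega$ and using the equation of $Q_c$,
\[
\cP_i-\cP_{i'}=\sum_{i<j\le i'}S_\omega(Q_{c_j})+\sum_{i<j<l\le i'}\int\big((\omega-c_j)R_jR_l-R_jR_l^p\big)+O(\tau^2).
\]
The second sum is $O(v\tau+\eta+\tau^2)$. Since $\partial_cS_\omega(Q_c)=(\omega-c)\int Q_c\Lambda Q_c$, the differences $S_\omega(Q_{c_j})-S_\omega(Q_\omega)$ all have the same sign, and have size $(c_j-\omega)^2$. Thus $v^2\lesssim\eta+\Theta$. Recalling $\tau_1\lesssim\eta^{7/8}$, we arrive at
\begin{equation}\label{sys}
\Pi+v\lesssim\eta^{1/2}+\Theta^{1/2},\qquad\Theta\lesssim(\eta^*)^{3/4}\,\Pi .
\end{equation}
Consequently $\Pi$, $v$, and the $|\dot d_i|$ for $i\in I$, are all $O((\eta^*)^{1/2})$.

Let $m=\eta^*(t)$. Choose $s\ge t$ and $i\in I$ such that $\eta_i(s)\ge m/N$; then $d_i(s)\lesssim|\ln m|$. On $[s,s+m^{-1/2}]$, the gap $d_i$ varies by $O(1)$ and $c_i$ by $O(m^{1/2})$, so $\eta_i\gtrsim m$ there. Hence $\eta^*\lesssim\Pi^2$. Now \eqref{sys} gives $\Theta\lesssim\Pi^{5/2}$, and then $\Pi^2\lesssim\eta$. So $-\dot\Pi=\eta\simeq\Pi^2$, which means that $\Pi\simeq t^{-1}$. The claim follows.
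\end{proof}

Consider the $n$ solitons with limit speed $\omega$, renumbered $1,\dots,n$. We have $Q_\omega'(y)=-\sqrt\omega A_\omega e^{-\sqrt\omega y}+O(e^{-2\sqrt\omega y})$ on $\RR$, and the equation of $Q_\omega$ gives $\int e^{-\sqrt\omega y}Q_\omega^p=2\sqrt\omega A_\omega$. Therefore, for $1\le k<n$,
\[
P_k=2\omega A_\omega^2\sigma_k\sigma_{k+1}e^{-\sqrt\omega d_k}+O(v\tau+\tau^2),\qquad v\tau+\tau^2\lesssim t^{-11/4}.
\]
Define
\[
y_k=\sqrt\omega d_k-\ln\lambda_\omega,\qquad\pi_k=\int_t^\infty e^{-y_k},\qquad s_k=-\sigma_k\sigma_{k+1}\operatorname{sgn}\int Q_\omega\Lambda Q_\omega ,
\]
and $s_0\pi_0=s_n\pi_n=0$. The functions $t^2e^{-y_k}$ and $t\pi_k$ are bounded. By \eqref{momentum} and Claim \ref{sizes},
\begin{equation}\label{xdot}
\sqrt\omega(\dot x_k-\omega)=s_{k-1}\pi_{k-1}-s_k\pi_k+O(t^{-5/4}),\qquad1\le k\le n .
\end{equation}
Summing, we see that $\sum_k(x_k-\omega t)$ converges. This settles the case $n=1$.

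For $n\ge2$, let $\mathsf A$ be the matrix of size $n-1$ with $2$ on the diagonal and $-1$ next to it. It is positive definite, and its inverse has positive entries. Taking differences in \eqref{xdot} gives
\[
\frac d{dt}(\mathsf A^{-1}y)_k=s_k\pi_k+O(t^{-5/4}).
\]
Since all $y_k$ tend to $+\infty$, so does $(\mathsf A^{-1}y)_k$. Thus $s_k=1$, which is the rule on the signs.

Let $b_k=k(n-k)$, so that $\mathsf Ab=(2,\dots,2)$. Set $\xi=t\pi-b$ and $z_k=y_k-2\ln t$. With a prime denoting the derivative in $\ln t$,
\[
z'=\mathsf A\xi+O(t^{-1/4}),\qquad\xi_k'=\xi_k+b_k-e^{-z_k},
\]
where $\xi$ and $e^{-z_k}$ are bounded. The function $\mathcal N=\frac12\xi\cdot\mathsf A\xi-\sum_k(e^{-z_k}+b_kz_k)$ is bounded from above, and
\[
\mathcal N'=\xi\cdot\mathsf A\xi+O(t^{-1/4}).
\]
So $\xi$ is square integrable with respect to $\ln t$. As $\xi'$ and $\xi''$ are bounded, $\xi$ and $\xi'$ tend to $0$. Hence $e^{-z_k}\to b_k$, which is the formula for $d_k$. The formula for $x_k$ follows.

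If $p=4$, all signs equal $1$, so they cannot alternate. The limit speeds are then distinct, and Step 3 applies. Theorem \ref{th2} is proved.

\step{Step 5: Scattering for $p\ge5$}

Take $\rho=\frac12\min c_j^0$. If \eqref{H} holds in $H^1$, then $\|\epsilon\|_{H^1}\lesssim\alpha$. Let $U(t)=e^{-t\partial_x^3}$ and $W_j=W(x-x_j(t))$. The expression $\cE-\partial_x(g_1-\epsilon^p)$ is bounded by $C\bar R(|\epsilon|+|\epsilon_x|+D^{1/2}+\tau)$. By Proposition \ref{decay}, we can thus write
\[
\epsilon_t+\epsilon_{xxx}+\partial_x(\epsilon^p)=\sum_jW_jF_j,\qquad F_j\in L^2([0,\infty)\times\RR).
\]
For $z=U(t)\varphi$, we have $\frac d{dt}\int\Psi(x-x_j)z^2\le-\nu\int W_j^2z^2$. So $\|W_jU(t)\varphi\|_{L^2_{t,x}}\lesssim\|\varphi\|_{L^2}$. We also recall from \cite{KPV} that
\[
\|U(t)\varphi\|_{L^5_xL^{10}_t}+\|\partial_xU(t)\varphi\|_{L^\infty_xL^2_t}\lesssim\|\varphi\|_{L^2}.
\]
By duality,
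\begin{equation}\label{dual}
\Big\|\int U(-s)\big(W_jF+\partial_x\tilde F\big)\,ds\Big\|_{L^2}\lesssim\|F\|_{L^2_{t,x}}+\|\tilde F\|_{L^1_xL^2_t}.
\end{equation}
The Christ--Kiselev lemma for mixed norms (see \cite{MR}) states that truncation to $s<t$ preserves boundedness from $L^{p_1}_xL^{q_1}_t$ to $L^{p_2}_xL^{q_2}_t$ when $\max(p_1,q_1)<\min(p_2,q_2)$. So the right-hand side of \eqref{dual} also bounds the corresponding Duhamel term in $L^5_xL^{10}_t$.

Let $X$ be the $L^5_xL^{10}_t$ norm of $\epsilon$ on $[T,T']$, which is finite and continuous in $T'$. Since $\|\epsilon^p\|_{L^1_xL^2_t}\lesssim X^5$, we get $X\lesssim\alpha+X^5$ for $T$ large. By continuity, $X\lesssim\alpha$ uniformly in $T'$. Then \eqref{dual} shows that $U(-t)\epsilon(t)$ has a limit $u_+$ in $L^2$.

Finally, $\|U(t)u_+\|_{L^2(x>0)}\to0$, by non stationary phase when $\hat u_+\in\mathcal C_c^\infty(\RR\setminus\{0\})$, and by density in general. Hence $\int_{x<0}u^2\to\|u_+\|_{L^2}^2$. If this limit is $0$, then $\|\epsilon\|_{L^2}\to0$, and \eqref{NDweak} holds with our choice of $\rho$. Theorem \ref{th3} is proved.

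\section{The integrable cases: proof of Theorem \ref{th4}}\label{sec4}

The notation of this section is independent of the previous ones. For $p=2,3$, the solution $u$ is bounded in $H^1$, so Proposition \ref{propF} applies. The function $V$ of \eqref{defV} is smooth and bounded in $L^2$, and
\[
|\partial_x^lV|\le C_le^{\gamma(x-\rho t)}\quad\text{for }x\le\rho t .
\]
It solves $V_t+V_{xxx}-6VV_x=0$; for $p=3$ this is the Miura transform. Hence the system
\begin{equation}\label{lax}
-\phi_{xx}+V\phi=k^2\phi,\qquad\phi_t=(2V+4k^2)\phi_x-V_x\phi
\end{equation}
is compatible for all $k\in\CC$. We set $\beta=\gamma/8$.

\step{Step 1: Solutions normalized at $-\infty$}

For $\im k>-2\beta$, the Volterra equation
\[
\mu(t,x,k)=1+\int_{-\infty}^x\frac{e^{2ik(x-y)}-1}{2ik}V(t,y)\mu(t,y,k)\,dy
\]
has a kernel bounded by $C(1+|k|)^{-1}(1+x-y)e^{\gamma(x-y)/2}|V(t,y)|$. It has a unique solution bounded at $-\infty$. This solution is holomorphic in $k$, tends to $1$ as $|k|\to\infty$ for each $(t,x)$, and satisfies
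\begin{equation}\label{jost}
|\mu(t,x,k)-1|\le\frac C{1+|k|}e^{\gamma(x-\rho t)}\qquad\text{for }x\le\rho t .
\end{equation}
The function $\phi_k=e^{-ikx-4ik^3t}\mu$ solves \eqref{lax}. Indeed, it solves the first equation. Its defect in the second one solves the first as well, and is $e^{-ikx}O(e^{\gamma x})$ at $-\infty$, so it vanishes by uniqueness. For $|\im k|<2\beta$, the Wronskian of $\phi_k$ and $\phi_{-k}$ is $2ik$.

\step{Step 2: Solutions decaying at $+\infty$}

Let $\im k\ge\beta$, and fix $t$ and $x_0$. Consider the equation
\[
\chi(x)=e^{ik|x-x_0|}+\frac1{2ik}\int_\RR e^{ik|x-y|}V(t,y)\chi(y)\,dy
\]
with the norm $\sup_xe^{(\im k-\beta/2)|x-x_0|}|\chi(x)|$. By the Cauchy--Schwarz inequality, the integral operator has norm at most $C\|V(t)\|_{L^2}/|k|$. For $|k|\ge K$, with $K$ independent of $t$ and $x_0$, we thus obtain a solution of the Schr\"odinger equation on $x>x_0$ which is square integrable at $+\infty$. Such a solution is unique up to a factor, because Wronskians are constant. We call it \emph{decaying}. It does not vanish, and
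\begin{equation}\label{weyl}
\Big|e^{-ik(x-x_0)}\frac{\chi(x)}{\chi(x_0)}-1\Big|\le\frac C{|k|}e^{\beta(x-x_0)/2}\qquad\text{for all }x\ge x_0 .
\end{equation}
Near any $k$ with $\im k>0$, the same argument works with a smaller $\beta$, with $V\mathbf 1_{y>x_0}$ in place of $V$, and with $x_0$ large. So the decaying solution exists on the whole upper half-plane, and $\chi'(0)/\chi(0)$ is meromorphic there.

\emph{A solution $\chi$ of \eqref{lax} which is decaying at one time is decaying at all times.} To see this, let $\zeta\ge0$ be any translate of a fixed bump function. Since $V$ is bounded in $L^2$, the first equation gives $\|\chi\|^2_{W^{1,\infty}(\operatorname{supp}\zeta)}\le C_k\int\zeta|\chi|^2$. The second equation, after integrating $V_x$ by parts, then gives $|\frac d{dt}\int\zeta|\chi|^2|\le C_k\int\zeta|\chi|^2$. The constant does not depend on the translate, whence the assertion.

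\step{Step 3: Vanishing of the reflection}

\begin{claim}\label{norefl}
If $K$ is large enough, $|k|\ge K$ and $\beta<\im k<2\beta$, then $\phi_{-k}$ is decaying.
\end{claim}

\begin{proof}
Let $\chi=a\phi_{-k}+b\phi_k$ be a decaying solution of \eqref{lax}, and suppose $b\ne0$. For $\rho t-1\le x\le\rho t$, \eqref{jost} gives
\[
|\phi_{-k}/\phi_k|\lesssim\exp\Big(-2\im k\,\big(\rho+12(\re k)^2-4(\im k)^2\big)t\Big),
\]
which tends to $0$ as $t\to\infty$ when $K$ is large. So for large $t$, the ratio $\chi(t,\rho t)/\chi(t,\rho t-1)$ is $e^{-ik}(1+O(1/K))$. By \eqref{weyl}, it is also $e^{ik}(1+O(1/K))$. As $\im k>\beta$, this is impossible for $K$ large.
\end{proof}

\step{Step 4: The eigenfunctions are polynomial in $k$}

Define $m(k)=\partial_x\phi_k(0,0)/\phi_k(0,0)$ for $\im k>-2\beta$. For $\im k<0$, define $m(k)=\chi'(0)/\chi(0)$, where $\chi$ is the decaying solution with parameter $-k$ at time $0$. By Claim \ref{norefl}, the two definitions agree on an open set, hence on the whole strip where both apply. So $m$ is meromorphic on $\CC$. By \eqref{jost} and \eqref{weyl}, it has no pole for $|k|$ large.

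Let $P_0$ be the monic polynomial whose zeros are the poles of $m$, with multiplicity, and let $n$ be its degree. Let $\Phi(t,x,k)$ solve \eqref{lax} with $(\Phi,\Phi_x)=(P_0,P_0m)$ at $(t,x)=(0,0)$. It is entire in $k$, and for no $k$ does it vanish identically. Put
\[
P(t,x,k)=e^{ikx+4ik^3t}\Phi(t,x,k).
\]
As $|k|\to\infty$, the ratio $P(0,x,k)/P_0(k)$ tends to $1$. This follows from Step 1 for $\im k>-2\beta$, and from \eqref{weyl} for $\im k\le-\beta$. By Liouville's theorem, $P(0,x,\cdot)$ is a monic polynomial of degree $n$.

For $\im k>-2\beta$, the solutions $\Phi$ and $\phi_k$ are proportional. Thus $P=P_-(k)\mu$, where $P_-$ has no zero in this half-plane. Letting $x\to-\infty$ at $t=0$, we see that $P_-$ is a monic polynomial of degree $n$. We write
\[
P_-(k)=\prod_{j=1}^n(k+k_j),\qquad\im k_j\ge2\beta,\qquad P_+(k)=\prod_{j=1}^n(k-k_j).
\]
The same argument, run at time $t$, shows that $\mu(t,x,\cdot)$ is rational. Since $P=P_-\mu$ is entire, $P(t,x,\cdot)$ is a monic polynomial of degree $n$ for all $t\ge0$.

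If $n=0$, then $\mu=1$ and $V=0$, which is excluded. Let $p_{n-1}$ be the coefficient of $k^{n-1}$ in $P$. The equation $P_{xx}-2ikP_x=VP$ gives
\begin{equation}\label{recon}
V=-2i\,\partial_xp_{n-1}.
\end{equation}

\step{Step 5: Conclusion}

The Wronskian of $\Phi(\cdot,k)$ and $\Phi(\cdot,-k)$ is $2ikP_-(k)P_-(-k)$. It vanishes at $k_j$ to the order $n_j$, the multiplicity of $k_j$. Neither solution is zero, so there is a holomorphic function $C_j$ near $k_j$, with $C_j(k_j)\ne0$, such that the Cauchy data of $\Phi(k)-C_j(k)\Phi(-k)$ at $(0,0)$ vanish to the order $n_j$. Hence, for all $t$ and $x$,
\begin{equation}\label{interp}
P(t,x,k)\equiv C_j(k)e^{2ikx+8ik^3t}P(t,x,-k)\quad\bmod(k-k_j)^{n_j}.
\end{equation}
The polynomial $P-P_+$ has degree less than $n$, and is determined by these congruences. So
\[
P=P_++\mathcal A(t,x)P ,
\]
where $\mathcal A$ acts linearly on polynomials of degree at most $n$. Its entries are combinations of the functions $e^{2ik_jx+8ik_j^3t}$, with coefficients polynomial in $(t,x)$. For fixed $t$, the operator $\mathcal A$ and its $x$-derivatives decay exponentially as $x\to+\infty$. The same is therefore true of $P-P_+=(1-\mathcal A)^{-1}P_+-P_+$, and of $V$ by \eqref{recon}. It is true of $u$ as well, since $u=-3V$ for $p=2$, and $u_x=\sqrt2\im V$ for $p=3$. Moreover $\mu\to P_+/P_-$ as $x\to+\infty$, which is the stated absence of reflection.

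Next take $x=\rho t-A$, with $A$ large and fixed. By \eqref{jost}, the polynomial $P(t,x,\cdot)$ is close to $P_-$, uniformly in $t$, and $P_-(k_j)\ne0$. Evaluating \eqref{interp} at $k_j$, we see that
\[
|e^{2ik_jx+8ik_j^3t}|=e^{-2\im k_j\,(\rho t-A-v_jt)}
\]
is bounded from below for $t\ge0$. Thus $v_j\ge\rho$.

Finally, let $p=2$. The real reflectionless potentials in the Schwartz class are the classical $N$-soliton profiles, so $u$ is a multi-soliton. Alternatively, one can now apply the result of \cite{F} for Schwartz data. Conversely, a multi-soliton clearly satisfies \eqref{ND} for any $\rho<c_1$.\qed

\section{Appendix: Proof of Proposition \ref{linear}}

Write $q=pQ^{p-1}$, and recall that $LQ'=0$ and $L\Lambda Q=-Q$. Let
\[
\mu=-\frac{Q'}Q=\sqrt c\tanh\Big(\frac{p-1}2\sqrt c\,y\Big),\qquad\phi=\mu+\delta\tanh\theta y,\qquad X=(1-\gamma\partial_y^2)^{-1},
\]
where $0<\gamma\ll\delta\ll1$. Define
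\[
Te=X\big(Le-b(e)Q\big),\qquad b(e)=\frac{\langle XLe,Q\rangle}{\langle XQ,Q\rangle},\qquad\cK=T^*\phi T .
\]
Then $TQ'=T\Lambda Q=0$. The operator $X$ is the convolution with $\frac1{2\sqrt\gamma}e^{-|y|/\sqrt\gamma}$, and $XL=\gamma^{-1}+(c-\gamma^{-1})X-Xq$. The rank one part of $T$ has a kernel bounded by $Ce^{-2\theta(|y|+|y'|)}$. As $W(y-a)\le e^{\theta|y-y'|}W(y'-a)$, the boundedness properties and \eqref{K1} follow.

It remains to prove \eqref{K2}, up to multiplying $\cK$ by a constant. Let $z=Te$, so that $\langle z,Q\rangle=0$, and set
\[
[z]^2=\int z^2e^{-\sqrt c|y|/2},\qquad\mathcal D(z)=\int\mu'(z'+\mu z)^2 .
\]
In Steps 1 and 2, constants do not depend on $\gamma$ or $\delta$.

\step{Step 1: The dual virial identity}

For a smooth bounded weight $\varphi$ with bounded derivatives,
\[
\langle Lz',\varphi z\rangle=-\frac32\int\varphi'(z')^2+\frac12\int\big(\varphi'''-c\varphi'+(q\varphi)'\big)z^2 .
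\]
The equation $LQ'=0$ reads $\mu''-c\mu+q\mu=3\mu\mu'-\mu^3$. For $\varphi=\mu$, the right-hand side above is thus $-\frac32\mathcal D(z)$, which is the identity of \cite{M06,MM08}. Adding the contribution of $\delta\tanh\theta y$, and using $4\theta^2<c$, we get
\begin{equation}\label{A1}
\langle Lz',\phi z\rangle\le-\tfrac32\mathcal D(z)-\nu\delta\|z\|_W^2+C\delta[z]^2 .
\end{equation}
The seminorm $[\,\cdot\,]$ is compact with respect to $\|\cdot\|_W$, and $\mathcal D$ vanishes only on multiples of $Q$. By the usual compactness argument, for each $\varepsilon>0$,
\begin{equation}\label{A2}
[z]^2\le\varepsilon\|z\|_W^2+C_\varepsilon\mathcal D(z)\qquad\text{whenever }\langle z,Q\rangle=0 .
\end{equation}

\step{Step 2: The effect of the regularization}

Since $Le=X^{-1}z+b(e)Q$ and $LQ'=0$, we have
\[
T\partial_yLe=Lz'+r-\tilde b\,XQ,\qquad r=-\gamma X\big(2(q'z')'-q''z'\big),\qquad\tilde b=\frac{\langle Lz'+r,Q\rangle}{\langle XQ,Q\rangle}.
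\]
The operator $X$ is bounded for $\|\cdot\|_W$, uniformly in small $\gamma$. Hence
\[
|\langle r,\phi z\rangle|\lesssim\gamma\|z\|_W^2,\qquad|\tilde b|\lesssim[z]+\gamma\|z\|_W .
\]
Moreover $\langle X^{-1}z,Q'\rangle=0$, so that $\langle\mu Q,z\rangle=-\langle Q',z\rangle=-\gamma\langle Q''',z\rangle$. Together with $XQ-Q=\gamma XQ''$, this gives $|\langle XQ,\phi z\rangle|\lesssim(\gamma+\delta)[z]$. By \eqref{A1},
\[
\langle\cK e,\partial_yLe\rangle=\langle\phi z,T\partial_yLe\rangle\le-\tfrac32\mathcal D(z)-(\nu\delta-C\gamma)\|z\|_W^2+C\delta[z]^2 .
\]
We use \eqref{A2}, choosing successively $\varepsilon$, $\delta$ and $\gamma$ small. This yields $\langle\cK e,\partial_yLe\rangle\le-\frac12\nu\delta\|z\|_W^2$.

\step{Step 3: Return to $e$}

Now $\gamma$ is fixed. On the space with norm $\|\cdot\|_W$, the operator $T$ is a compact perturbation of $X(c-\partial_y^2)$. The latter is invertible, with inverse $\gamma+(1-\gamma c)(c-\partial_y^2)^{-1}$.

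If $Te=0$, then $e+b(e)\Lambda Q$ is annihilated by $L$. It is a multiple of $Q'$, because the other solutions grow like $e^{\sqrt c|y|}$. So the kernel of $T$ is spanned by $Q'$ and $\Lambda Q$, and the forms $\langle\cdot,Q'\rangle$ and $\langle\cdot,Z_c\rangle$ are independent on it. Therefore
\[
\|e\|_W\lesssim\|Te\|_W+|\langle e,Q'\rangle|+|\langle e,Z_c\rangle| .
\]
With Step 2, this gives \eqref{K2}.\qed

\end{document}
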